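# tZ FCNC Case Study: Minimax-Optimal Signal/Background Discrimination from a Finite Monte Carlo Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selection cuts proposed by the o3 language model were recently found to outperform hand-made cuts for the Flavour-Changing Neutral Current (FCNC) process $ug\to tZ$, while falling behind a Boosted Decision Tree (BDT). We construct a process-agnostic event weighting that provably matches or exceeds every possible set of cuts, and any BDT selection supplied to it, up to a loss caused by the finite simulation. Consider $d$ variables and $n$ simulated events, and let $z$ be the best squared significance of a cut in units of the Monte Carlo event weight. The expected loss in squared significance against that cut, in the same units, is at most of order $\min\{z,\,d\ln(z\ln n)\}$. We prove that no method does better in the worst case, so even the iterated logarithm is necessary. Any method that returns a single signal region has worst-case loss at least of order $\sqrt z$. Taking the published cut flows as exact, the large-sample significance of the procedure is at least 1.96 times that of the o3 cuts at the FCC-hh. The factors for the HE-LHC and HL-LHC are 2.17 and 1.59. The study is analytical, and no new simulation is reported.

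## 1 Introduction

The Standard Model suppresses the decay $t\to uZ$ so strongly that an observable $tuZ$ coupling would indicate new physics. Trilepton events from $ug\to tZ$ probe this coupling at future hadron colliders, provided they can be separated from much larger backgrounds. Saqlain, Çabukoğlu, Smiesko and Kartal [1] asked whether a Large Language Model (LLM) could be a process-agnostic tool for this task. They reported $S/\sqrt{S+B}=14.63$ for cuts chosen by o3, 12.92 for control cuts based on Liu and Moretti [2], and 26.7 for a BDT. This ranks three selections on one sample. It leaves open how close an automatic tool can come to the best selection, and how much simulation it needs.

LLM agents have since taken on larger parts of an analysis [3, 4]. Cuts can also be optimized by random grid search [5], and event categories by dedicated algorithms [6, 7]. Weighting by the true purity is optimal when the distributions are known [8]. On the theoretical side, Mackey, Bryan and Mo [9] related significance to weighted classification through convex duality. Kotłowski [10] bounded the loss in squared approximate median significance by the square root of a logistic regret.

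The closest finite-sample results concern regression. It is known that averaging predictors, or allowing abstention, can improve an error of order $n^{-1/2}$ to nearly $n^{-1}$ [11–13]. In particular, Theorem 3 of Ref. [11] gives excess squared error $O((v/n)\ln(en/v))$ for a class of Vapnik–Chervonenkis (VC) type and dimension $v$. In our units this is a loss of order $v\ln(en/v)$, with $v$ at least of order $d$. The logarithm there counts the whole sample, which in a rare-signal search is almost all background.

We reduce this loss to $d\ln z+d\ln\ln n$ and prove a matching lower bound. To our knowledge, this rate and the procedure that attains it are new. The procedure uses two known ingredients: the leave-one-out inequality of Ref. [12] and the multiplicative update of Littlestone's Winnow algorithm [14].

The work has three parts. Sections 2 and 3 define the problem. Sections 4 and 5 give the procedure and its guarantee. Sections 6 and 7 compare it with other methods and apply it to $tZ$ production at three energies, and Section 8 concludes.

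## 2 Theoretical Background

The benchmark signal is $pp\to tZ\to b\ell\nu\ell^+\ell^-$, with backgrounds $WZ$, $t\bar t$, $t\bar tZ$ and $t\bar tW$. Our theorems hold for any signal and background.

An event is described by $x\in\mathbb R^d$. A *process* is a pair of finite measures $S,B$ giving the expected signal and background yields at the target luminosity. We write $N=S+B$, $\eta=dS/dN$ for the purity, and $S(f)=\int f\,dS$.

A *region* is any measurable set, such as the events above a BDT threshold. A *cut* is a region $I_1\times\dots\times I_d$ in which each $I_j$ is an interval (a window) or the complement of one (a veto). Intervals may be empty or unbounded. The o3 requirement $|y_{\ell\ell}|>2$ is a veto. The o3 and control selections are both cuts in this sense, as are all their intermediate stages.

If each recorded event receives a weight $f(x)$, the sum of weights has mean excess $S(f)$ and variance $N(f^2)$. Its squared significance is

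$$Z(f)^2=\frac{S(f)^2}{N(f^2)},\tag{2.1}$$

with $0/0=0$. For a region $A$, $Z(A)=Z(1_A)$ is the metric $S/\sqrt{S+B}$ of Ref. [1]. Completing the square gives

$$Z(f)^2=\max_{t\in\mathbb R}Q(tf),\qquad Q(f):=2S(f)-N(f^2)=N(\eta^2)-N\big((f-\eta)^2\big).\tag{2.2}$$

In particular $Q(f)\le Z(f)^2\le N(\eta^2)$.

For disjoint regions $D=(D_1,\dots,D_K)$, the Cauchy–Schwarz inequality gives

$$Z\Big(\bigcup_kD_k\Big)^2\le Z_D^2:=\sum_kZ(D_k)^2.\tag{2.3}$$

Weighting each region by its purity attains $Z_D$ [8].

## 3 Event generation

We model the simulated signal and background as independent Poisson processes with intensities $S/w$ and $B/w$. The event weight $w$ is thus the ratio of the target luminosity to the simulated one. Samples with different weights can be randomly thinned to the largest weight.

Event $i$ has a position $x_i$ and a label $y_i$, equal to 1 for signal and 0 for background. We also give it an independent uniform time stamp in $[0,1]$, which fixes a processing order. For numbers $p_i\in[0,1]$, define the *gain*

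$$G(p)=\sum_i(2y_ip_i-p_i^2).$$

A fixed function $g$ satisfies $Q(g)=w\,\mathbb E\,G(g)$.

Call a rule that assigns the numbers $p_i$ *blind* if $p_i$ never depends on $y_i$. It may depend on all other labels. A blind rule defines a weight function $\hat f$ as follows: insert a new point $x$ into the sample, read the number assigned to it, and average over its time stamp.

For a Poisson process $\Pi$ of intensity $\lambda$, the Mecke identity [15, Theorem 4.1] states that

$$\mathbb E\sum_{e\in\Pi}h(e,\Pi\setminus\{e\})=\mathbb E\int h(e,\Pi)\,\lambda(de).$$

We apply it to the terms of $G(p)$, and use the concavity of $Q$ for the average over time stamps. Every blind rule then satisfies

$$\mathbb E\,Z(\hat f)^2\ge\mathbb E\,Q(\hat f)\ge w\,\mathbb E\,G(p).\tag{3.1}$$

The left side uses the true yields, so it already accounts for overtraining.

## 4 Methodology

### 4.1 Averaging a list

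Take a countable list of functions $g$ with values in $[0,1]$ and prior probabilities $\pi(g)$. Let $G_{-i}$ be the gain with event $i$ omitted. The *averaging rule* sets $p_i$ equal to the mean of $g(x_i)$ under probabilities proportional to $\pi(g)e^{G_{-i}(g)/4}$. This rule is blind.

The following lemma is a form of Proposition 3 of Ref. [12]. We include a proof for binary labels.

**Lemma 1.** For every $g$ in the list, the averaging rule satisfies $G(p)\ge G(g)-4\ln(1/\pi(g))$.

*Proof.* Let $\rho\propto\pi e^{G/4}$ and $\rho_i\propto\pi e^{G_{-i}/4}$. Put $u=|y_i-g(x_i)|$. Its mean under $\rho_i$ is $\bar u=|y_i-p_i|$, and $\rho\propto\rho_ie^{-u^2/4}$.

The function $\phi(u)=(u+\bar u)e^{-u^2/4}$ is nondecreasing on $[0,1]$. Hence $\mathbb E_{\rho_i}[(u-\bar u)\phi(u)]\ge0$, which says that $\bar u^2\le\mathbb E_\rho u^2$. Since $2yp-p^2=y-(y-p)^2$, summing over $i$ gives $G(p)\ge\mathbb E_\rho G$. Finally,

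$$\mathbb E_\rho G=4\,\mathrm{KL}(\rho\|\pi)+4\ln\sum_{g'}\pi(g')e^{G(g')/4}\ge G(g)+4\ln\pi(g).\qquad\square$$

### 4.2 Rounding cuts

**Lemma 2.** Let $V$ be a set of at most $\gamma b$ events, where $b>0$ and $\gamma\ge1$. Without reading labels, one can construct a family $\mathcal B(V,b)$ of at most $(3d\gamma)^{2d}$ subsets of $V$ with the following property. For every cut $A$, some member contains $A\cap V$ and at most $b$ other events.

*Proof.* Sort $V$ in each variable, breaking ties by time stamp. Divide each ordering into consecutive blocks of $\lfloor b/(2d)\rfloor+1$ events, the last possibly shorter. There are $q\le3d\gamma$ blocks.

A window or veto selects a cyclic interval of the ordering. Enlarging it to whole blocks adds at most $b/d$ events and gives one of at most $q(q-1)+2\le(3d\gamma)^2$ sets. Take all intersections of one such set per variable. $\square$

### 4.3 The screening rule

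Averaging directly over all rounded cuts gives a bound of order $d\ln n$. We therefore shrink the sample first. Each pass below either shrinks it by a power, or finds enough signal among the removed events to pay for the pass.

Fix an integer $m\ge1$ and $t\in(0,1]$. These are guesses for the squared significance, in units of the event weight, and the purity of a good cut. Put

$$a=3m/t^2,\qquad\Theta=(180d)^4m^2.$$

Start with $V$ equal to the whole sample. While $\theta:=|V|/a$ exceeds $\Theta$, perform this pass:

1. List the members of $\mathcal B(V,a)$ that have at most $2a$ events. Give each the score $\theta^{-3d}$.
2. Visit the events of $V$ in time order. For each event, add the current scores of the listed sets containing it.
   - If the sum is at least 1, keep the event and **do not read its label**.
   - Otherwise assign it $p_i=(a\theta)^{-1/2}$ and remove it. Then read its label. If it is signal, multiply the score of every listed set containing it by $\beta=1+t\theta^{1/8}$.
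3. Replace $V$ by the set of kept events.

The list has at most $(3d\theta)^{2d}<\theta^{3d}$ members. The first event of a pass is therefore always removed, and the loop terminates.

When $|V|\le\Theta a$, assign the remaining $p_i$ by the averaging rule on $V$. Use the list $\{t1_{A'}:A'\in\mathcal B(V,t^{-2})\}$ with a uniform prior.

The screening rule is blind. The label of a removed event is read only after its $p_i$ is fixed, and the final set and list are built without reading any label in that set.

### 4.4 The complete procedure

The analyst may supply $M\ge1$ *proposals*, prepared independently of the sample. Each is a finite family of disjoint regions, such as an LLM selection, the categories of a cut flow, or the bins of a BDT output. The default proposal is the single region $\mathbb R^d$.

For integers $m\ge1$ and $\ell\ge0$, put

$$t_{m\ell}=e^{-\ell/m},\qquad\pi_{m\ell}=\frac1{m(m+1)(\ell+1)(\ell+2)}.$$

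The $\pi_{m\ell}$ sum to one. Split the sample into two halves by coin tosses.

On the first half, run the screening rule for each pair $(m,t_{m\ell})$, obtaining functions $f_{m\ell}$. On the second half, apply the averaging rule to the following list:

- each $f_{m\ell}$, with prior $\pi_{m\ell}/2$;
- for each proposal $D$, each function $\sum_kt_{m_k\ell_k}1_{D_k}$, with prior $(2M)^{-1}\prod_k\pi_{m_k\ell_k}$.

The resulting weight function $\hat f$ is the output.

## 5 Analysis

### 5.1 The gain on a fixed sample

**Lemma 3.** Take any sample of $\nu$ events and any cut $A$ containing at most $a$ of them. The screening rule satisfies

$$G(p)\ge G(t1_A)-1-8d\ln(9dm\Theta)-408\,d\ln\ln(\nu+3).\tag{5.1}$$

*Proof.* We compare the two gains on the events removed in each pass, and then on the final set.

*Gain of the cut in one pass.* By Lemma 2, some listed set contains $A\cap V$. Each removed signal event of $A$ multiplies its score by $\beta$ at a moment when that score is below 1. If there are $r\ge1$ such events, then $\theta^{-3d}\beta^{r-1}<1$. By concavity,

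$$\ln\beta\ge t\ln(1+\theta^{1/8})\ge(t/8)\ln\theta,$$

so $r\le1+24d/t$. The removed events therefore contribute at most $2tr\le50d$ to $G(t1_A)$.

*Gain of the rule in one pass.* Suppose the pass removes $s$ signal events in total. It removes at most $a\theta$ events, so its contribution to $G(p)$ is at least

$$\frac{2s}{\sqrt{a\theta}}-1=\frac{2st}{\sqrt{3m\theta}}-1.\tag{5.2}$$

*Size of the kept set.* Each update raises the total score by at most $\beta-1$, because the scores being multiplied sum to less than 1. The final total is thus at most $1+st\theta^{1/8}$.

Scores never decrease, so each kept event lies in sets whose final scores sum to at least 1. Each listed set has at most $2a$ events. Double counting shows that the next value of $\theta$ satisfies

$$\theta'\le2+2st\theta^{1/8}.\tag{5.3}$$

*Passes with $\theta'>\theta^{7/8}$.* Since $\theta^{7/8}\ge4$, Eq. (5.3) gives $st\ge\theta^{3/4}/4$. As $\theta>\Theta$, the quantity (5.2) is at least

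$$\frac{\theta^{1/4}}{\sqrt{12m}}-1\ge51d-1\ge50d.$$

Such a pass loses nothing against the cut.

*Passes with $\theta'\le\theta^{7/8}$.* Each loses at most $50d+1\le51d$. Initially $\theta\le\nu$, and $\theta$ never increases. Every such pass starts with $\ln\theta>8/7$ and reduces $\ln\theta$ to at most $7/8$ of its value. There are therefore at most $8\ln\ln(\nu+3)$ of them.

*The final set.* Apply Lemma 2 with $b=t^{-2}$ and $\gamma=3m\Theta$. Rounding $A$ adds at most $t^{-2}$ events, which lowers its gain by at most 1. By Lemma 1, averaging costs at most $8d\ln(9dm\Theta)$.

Adding these losses gives (5.1). $\square$

### 5.2 The true significance

**Theorem 1.** Let $n=\max\{32,N(\mathbb R^d)/w\}$ and $\Lambda(Z)=\ln\big(\max\{2,Z^2/w\}\,\ln n\big)$. There is an absolute constant $C$ such that, for every process, the output of Section 4.4 has the following properties.

(a) For every cut $A$,

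$$\mathbb E\,Z(\hat f)^2\ge Z(A)^2-Cwd\,\Lambda(Z(A)).$$

(b) For every proposal $D$ with $K$ regions,

$$\mathbb E\,Z(\hat f)^2\ge Z_D^2-Cw\big[\ln M+K\Lambda(Z_D)\big].$$

*Proof.* The two halves are independent Poisson samples of weight $2w$. Measure all yields in units of $2w$. Conditionally on the first half, Lemma 1 and (3.1) give, for every listed $g$,

$$\mathbb E\,Z(\hat f)^2\ge Q(g)-4\ln(1/\pi(g)).\tag{5.4}$$

*Choice of grid point.* Let a region $A$ have $\zeta=Z(A)^2\ge1$ and purity $t_*=S(A)/N(A)$. Choose $m=\lceil\zeta\rceil$, $\ell=\lceil m\ln(1/t_*)\rceil$ and $t=t_{m\ell}$. Then $e^{-1/m}\le t/t_*\le1$, and

$$Q(t1_A)=\zeta\big[1-(1-t/t_*)^2\big]\in[\zeta-1,\zeta].\tag{5.5}$$

Also $t_*^2=\zeta/N(A)\ge1/n$, so $\ell\le1+m\ln n$. Hence $\ln(1/\pi_{m\ell})=O(\Lambda)$.

If $\zeta<1$, choose $m=1$ and $\ell=\lceil\ln n\rceil$. Then $Q(t1_A)\ge-1\ge\zeta-2$, with the same bound on the prior.

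*Part (b).* Make this choice for each $D_k$. Since $Q$ is additive over disjoint regions, (5.4) gives the claim.

*Part (a).* If $\zeta\le d$, the claim is trivial for large $C$. Otherwise choose $(m,t)$ as above.

The number $X$ of first-half events in $A$ is Poisson with mean $\mu=\zeta/t_*^2\le a/3$. Given $X$, the mean of $G(t1_A)$ is $XQ(t1_A)/\mu$. We also have $\mathbb E[X1_{X>a}]=\mu\,\mathbb P(X>a-1)$. Since $a\ge3m$, Chebyshev's inequality gives

$$\mathbb E\big[G(t1_A)1_{X>a}\big]=Q(t1_A)\,\mathbb P(X>a-1)\le m\,\frac{a/3}{(a/3)^2}\le1.$$

Apply Lemma 3 to $A$ when $X\le a$, and to the empty cut otherwise. Equations (3.1) and (5.5), with the concavity of $\ln\ln(\nu+3)$, yield

$$\mathbb E\,Q(f_{m\ell})\ge\zeta-3-8d\ln(9dm\Theta)-408\,d\ln\ln(n+3).$$

Because $d<\zeta$ and $m\le2\zeta$, the subtracted terms are $O(d\Lambda)$. Taking $g=f_{m\ell}$ in (5.4) completes the proof. $\square$

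The proof uses only $m\le n$ and $\ell\le1+m\ln n$. Since $n$ is known from the generator, the lists can be made finite. The running time is then polynomial in the sample size for fixed $d$ and $K$, with an exponent that grows with both.

## 6 Comparative Analysis

### 6.1 Limits on all methods

Let $Z_*=\sup_AZ(A)$, taken over all cuts. The *loss* of a method is

$$\frac{Z_*^2-\mathbb E\,Z(\text{output})^2}{w}.$$

Take its supremum over processes with $Z_*^2\le zw$ and $N(\mathbb R^d)\le nw$. Then take the infimum over all methods, possibly randomized, that learn from the sample. We call the result $R_{\rm weight}$, $R_{\rm region}$ or $R_{\rm cut}$, according to the type of output allowed.

**Theorem 2.** There are absolute constants $c,C>0$ such that, for $d\ge2$, $z\ge2$ and $n\ge16z$:

(i) $c\,\psi\le R_{\rm weight}\le C\,\psi$, where $\psi=\min\{z,\ d\ln(z\ln n)\}$;

(ii) $R_{\rm region}\ge c\sqrt z$;

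(iii) $R_{\rm cut}\ge c\min\{z,\sqrt{dz}\}$.

*Proof.* The upper bound in (i) follows from Theorem 1(a) and $Z^2\ge0$. The lower bound is proved in Appendices A and B.

For all lower bounds we set $w=1$, draw an admissible process at random, and bound the average loss. Parts (ii) and (iii) use the standard two-point argument [16, Chapter 2], in the following form.

Suppose two equally likely hypotheses differ only in the purities on a set of total yield $H$. Suppose these purities lie in $[1/4,3/4]$ and differ by at most $\delta$, with $H\delta^2\le1/12$. The Kullback–Leibler divergence is then at most $16H\delta^2/3\le4/9$. By Pinsker's inequality, every guess is wrong with probability at least $1/4$.

(ii) Put $h=z/2$ and $\epsilon=1/(4\sqrt h)$. One point carries pure signal $h$. A second has total yield $3h$ and signal $h(1\pm\epsilon)$. The three nonempty selections, all of which are cuts, give

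$$Z^2=h\ \ \text{(first point)},\qquad h(1\pm\epsilon)^2/3\ \ \text{(second point)},\qquad h(1\pm\epsilon/2)^2\ \ \text{(both)}.$$

Both processes are admissible. The best region contains both points for the plus sign, and only the first for the minus sign. Any other choice loses at least $h\epsilon/2$. Here $H\delta^2=1/12$, so the mean loss is at least $\sqrt h/32$.

(iii) Put $b=\min\{\lfloor d/2\rfloor,\lfloor z\rfloor\}$, $\mu=z/b$ and $\epsilon=1/(10\sqrt\mu)$. Block $j\le b$ has three points. The unit vectors $e_{2j-1}$ and $e_{2j}$ each have total yield $\mu$, with purities $\frac12\pm\epsilon$ in an independent random order. The point $e_{2j-1}+e_{2j}$ has pure background $2\mu$.

A cut containing the first two points also contains the third. Within a block, a cut therefore has $Z^2\le\mu/4$ unless it selects only the purer point, which gives $\mu(\frac12+\epsilon)^2$. One cut makes that choice in every block. By (2.3), $Z_*^2=b\mu(\frac12+\epsilon)^2\le z$, and each wrong block costs at least $\mu\epsilon$.

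The total yield is $4z$, and in each block $H\delta^2=8\mu\epsilon^2<1/12$. The mean loss is thus at least $b\mu\epsilon/4=\sqrt{bz}/40$. $\square$

For a given process, $z$ is proportional to the simulated luminosity. Table 1 translates Theorem 2 into the simulation needed to guarantee a small relative loss $\delta$ in $Z_*^2$.

**Table 1.** Worst-case simulation requirements, up to absolute constants.

| Output | Example | Value of $z$ |
|---|---|---|
| Cut | Control group, o3, grid search | $d/\delta^2$ is necessary |
| Single region | BDT or network with a threshold | $1/\delta^2$ is necessary |
| Weight | Section 4.4 | $(d/\delta)\ln(d\ln n/\delta)$ is sufficient |

The first row applies to any future LLM that returns cuts. At high accuracy, a better model cannot close this worst-case gap without changing the form of its answer.

### 6.2 The FCC-hh benchmark

The o3 cut flow defines a proposal with five categories, according to the first cut that an event fails. Subtracting successive rows of Table 4 of Ref. [1] gives their cross sections.

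**Table 2.** Categories of the o3 cut flow at the FCC-hh, for $\kappa_{tqZ}=\lambda_{tqZ}=0.1$. All entries are in fb.

| Category | $\sigma_S$ | $\sigma_B$ | $\sigma_S^2/(\sigma_S+\sigma_B)$ |
|---|---|---|---|
| First fails Cut 1 | 888.19 | 697754 | 1.13 |
| First fails Cut 2 | 35.28 | 139.225 | 7.13 |
| First fails Cut 3 | 11.23 | 1.452 | 9.94 |
| First fails Cut 4 | 7.24 | 0.018 | 7.22 |
| Passes all cuts | 9.06 | 0.058 | 9.00 |

The o3 selection has $Z^2/L_{\rm int}=9.00$ fb. Stopping after Cut 2 gives $27.53^2/29.058=26.08$ fb, and the five categories together give 34.43 fb.

The loss terms in Theorem 1 vanish as $w\to0$. If the tabulated cross sections are exact, the root-mean-square significance of $\hat f$ in that limit is therefore at least 1.70 times the o3 value, with no LLM input. With the o3 categories as a proposal, the factor is at least 1.96.

Several published background entries after Cut 2 are zeros from a finite sample. The improvement does not depend on them. Cut 1 alone gives $62.81^2/203.56=19.38$ fb, a factor of 1.47, and any additional background after Cut 4 would only lower the o3 value.

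The significances quoted in Section 1 are normalized differently from these cut flows, so we make no numerical comparison with the BDT. It is covered by Theorem 1(b) once its selection is supplied as a proposal.

## 7 Dependence on Center-of-Mass Energy Scale

Neither the procedure nor the constant in Theorem 1 depends on the collision energy or the detector. Given a sample for another collider, the procedure competes with the best cut at that collider. Selections designed at 100 TeV can be kept as proposals, since they do not affect the bound in part (a).

Table 3 repeats the calculation of Section 6.2 using Tables 1–4, 6 and 7 of Ref. [1]. At the HE-LHC, the five category terms are 0.327, 3.570, 1.265, 0.489 and 1.516 fb. At the HL-LHC they are 7.43, 26.52, 29.82, 6.34 and 45.42, in units of $10^{-2}$ fb.

**Table 3.** $Z/\sqrt{L_{\rm int}}$ in $\mathrm{fb}^{1/2}$, computed from published central values. The two bounds are large-sample lower bounds from Theorem 1. Bound (a) uses the best stage of the o3 cut flow, and bound (b) uses its five categories.

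| Collider | Control | o3 | Bound (a) | Bound (b) | (b)/o3 |
|---|---|---|---|---|---|
| FCC-hh, 100 TeV | 2.23 | 3.00 | 5.11 | 5.87 | 1.96 |
| HE-LHC, 27 TeV | 1.22 | 1.23 | 2.61 | 2.68 | 2.17 |
| HL-LHC, 14 TeV | 0.69 | 0.67 | 0.90 | 1.07 | 1.59 |

## 8 Conclusions

A single procedure competes with all window and veto cuts, and with supplied LLM or BDT selections, for every process. Its loss against the best cut is at most of order $\min\{z,d\ln(z\ln n)\}$, and no method improves on this by more than a constant factor in the worst case. Methods that return one signal region need a simulation size quadratic in the inverse relative accuracy, while a nearly linear size suffices for weights.

The guarantees hold in expectation, assume a correct simulation, and omit systematic uncertainties. The constants are large, and the bound is uninformative for a common-weight sample of only $5\times10^4$ events, the training size of Ref. [1]. The screening rule is also too costly to run as written on many variables, although averaging a short list of proposals is cheap. Finally, the factors in Table 3 refer to couplings of 0.1, where the selected events are mostly signal. They are not projected improvements in an exclusion limit.

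## Appendix A: The term $d\ln z$

We set $w=1$ and use processes supported on finitely many points. Let $v$ be a random vector with mean $\bar v$ and covariance $\Sigma$ given the sample. Any unit vector $e$ chosen by a method satisfies

$$\mathbb E[(e\cdot v)^2\mid\text{sample}]=(e\cdot\bar v)^2+e^{T}\Sigma e\le|\bar v|^2+\|\Sigma\|,\tag{A.1}$$

where $\|\Sigma\|$ is the largest eigenvalue.

Suppose that $Z_*^2=N(\eta^2)$ and that every point has yield at least $\mu$. Let $e$ be a unit vector parallel to the output $f$, chosen arbitrarily if $f=0$. By (2.2),

$$Z_*^2-Z(f)^2=\min_tN\big((\eta-tf)^2\big)\ge\mu\big[|\eta|^2-(e\cdot\eta)^2\big].$$

Applying (A.1) to $v=\eta$ shows that the mean loss is at least

$$\mu\,\mathbb E\big[\operatorname{tr}\Sigma-\|\Sigma\|\big].\tag{A.2}$$

**First construction.** A set of points is *shattered* if cuts can select each of its subsets. The $d$ unit vectors are shattered. For large $d$, Theorem 1.1 of Ref. [17] gives at least $d(\log_2d-4\log_2\log_2d)$ points shattered by boxes on the torus, and such boxes are cuts on $[0,1)^d$. We can therefore choose $k$ shattered points with $2\le k\le z$ and $k\ge c\min\{z,d\ln d\}$.

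Give each point yield 1, and make it pure signal or pure background by a fair coin. Then $Z_*^2=N(\eta^2)\le z$.

If $q$ points receive no simulated event, then $\operatorname{tr}\Sigma-\|\Sigma\|=\max\{q-1,0\}/4$. Group the points into disjoint pairs. The number of empty pairs is at most $\max\{q-1,0\}$, and each pair is empty with probability $e^{-2}$. By (A.2),

$$R_{\rm weight}\ge\frac{\lfloor k/2\rfloor}{4e^2}\ge c\min\{z,d\ln d\}.\tag{A.3}$$

**Second construction.** Suppose $z\ge4d$. Put $L=\lfloor\sqrt{z/d}\rfloor\ge2$ and $\mu=\ln L$. Place $2L+1$ points on the positive part of each axis, each with signal $\mu$ and background $\mu$. On each axis, independently, delete the signal at one uniformly chosen point.

One veto per axis removes exactly these points. Hence $Z_*^2=N(\eta^2)=dL\mu\le z$, and the total yield is at most $5z$.

Let $q_j$ points of axis $j$ show no simulated signal. Given the sample, the deleted point is uniform among them, independently across axes. The corresponding block of $\Sigma$ has $q_j-1$ nonzero eigenvalues, each equal to $1/(4q_j)$. Each axis with $q_j\ge3$ thus contributes at least $1/12$ to $\operatorname{tr}\Sigma-\|\Sigma\|$.

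The variable $q_j-1$ is binomial with $2L$ trials and probability $1/L$. Therefore $\mathbb P(q_j\ge3)\ge1-e^{-2}-2e^{-3/2}>2/5$, and (A.2) gives

$$R_{\rm weight}\ge\frac{d\ln L}{30}\ge\frac{d\ln(z/d)}{120}.$$

For $z<4d$ we have $\ln z\le3\ln d$. In both cases, combining with (A.3) gives

$$R_{\rm weight}\ge c\min\{z,d\ln z\}.\tag{A.4}$$

## Appendix B: The term $d\ln\ln n$

We hide a few signal-rich cells among many poor cells that imitate them through Monte Carlo fluctuations.

**Signal yields.** Fix an integer $\mu\ge1$ and put

$$J=100\mu,\qquad R=J^6,\qquad T_k=R^{\,3^{J-k}}\quad(0\le k\le J).$$

Write $P(i;s)=e^{-s}s^i/i!$. Define a measure on signal yields $s\in[0,\mu]$ with:

- mass 3 at $s=\mu$ (rich cells);
- mass $T_k/P(k;1/T_k)$ at $s=1/T_k$, for each $k$ (cells of type $k$);
- mass less than 1 at $s=0$, chosen so that the total mass $L$ is an integer.

There are $b=\lfloor d/2\rfloor$ blocks of $L$ cells. Each cell draws its signal yield independently from the normalized measure, and has background $\mu$.

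**Geometry.** Block $j$ occupies the points $(x_{2j-1},x_{2j})=(l,2L-l)$ for $1\le l<2L$, with all other coordinates zero. Odd $l$ are the cells. Even $l$ are separators, with pure background $L^2\mu$.

Upper cuts on these two variables can select any one cell of the block, or nothing, without affecting other blocks. A block contains a rich cell with probability at least $1-e^{-3}>0.95$. Selecting one rich cell from each such block gives

$$\mathbb E\,Z_*^2\ge0.475\,b\mu.\tag{B.1}$$

Any cut meets a block in at most three runs of consecutive $l$. If it contains no separator there, it contains at most three cells, and its $Z^2$ within the block is at most $3\mu/2$. If it contains a separator, that $Z^2$ is at most $(L\mu)^2/(L^2\mu)=\mu$. By (2.3), every realization has $Z_*^2\le d\mu$.

**Simulated counts.** Let $U_i$ be the expected number of cells in one block with exactly $i$ simulated signal events. Type $k$ contributes $T_k^{1+k-i}k!/i!$ to $U_i$. There are three cases.

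- For $k=i$, the contribution is $T_i$.
- For $k>i$, we have $T_i\ge T_k^{1+2(k-i)}$. The contribution is at most $T_i(J/R)^{k-i}\le T_i2^{-(k-i)}$.
- Summed over all $i>k$, the contribution of type $k$ is at most 2.

Including the rich cells and those with $s=0$, we obtain

$$T_i\le U_i\le2T_i+2J+4\le3T_i\quad(i\le J),\qquad\sum_{i>J}U_i\le3J.\tag{B.2}$$

**What a method can learn.** Since $sP(i;s)=(i+1)P(i+1;s)$, a cell with count $i$ has posterior mean

$$\bar s(i)=(i+1)U_{i+1}/U_i.$$

This is Robbins' formula [18]. The expected sum of squared posterior means in a block is $\sum_iU_i\bar s(i)^2$, which we bound in three ranges.

- For $i<J$, Eq. (B.2) and $T_i=T_{i+1}^3$ bound each term by $9J^2/R$.
- The term $i=J$ is at most $9J^2(J+1)^2/R$.
- By Jensen's inequality, the terms $i>J$ total at most the expected sum of $s^2$ over cells with count above $J$. Markov's inequality bounds the part from rich cells by $3\mu^2(\mu/J)=0.03\mu^2$. The other cells add at most $2(J+1)/R^2$.

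The total is below $0.04\mu^2$.

Given the sample, the yields are independent, and each has variance at most $\mu^2/4$. Every cell has total yield at least $\mu$. Hence any weight satisfies $Z(f)^2\le(e\cdot s)^2/\mu$, where $s$ is the vector of cell signal yields and $e$ is the direction of $f$ on the cells. By (A.1), every method has

$$\mathbb E\,Z(f)^2\le0.04\,b\mu+\mu/4\le0.29\,b\mu.$$

Comparing with (B.1), its mean loss is at least $0.18\,b\mu$.

**Choice of $\mu$.** By (B.2), $L=\sum_iU_i\le T_0^2$. The total yield is at most

$$dL^3\mu\le dT_0^7\le d\exp(e^{200\mu}).$$

All realizations are therefore admissible if $\mu\le z/d$ and $200\mu\le\ln\ln(n/d)$.

If $z<d$, Eq. (A.3) already proves the lower bound in Theorem 2(i). Otherwise $n/d\ge16$, and we take the largest integer $\mu$ meeting both conditions. If $\mu\ge1$, this gives

$$R_{\rm weight}\ge c\min\{z,\ d\ln\ln(n/d)\}.\tag{B.3}$$

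If $\mu=0$, then $\ln\ln(n/d)<200$, and (B.3) follows from (A.3).

Finally, $\ln\ln n\le\ln d+\ln\ln(n/d)$. Thus $\psi$ is at most the sum of the three minima in (A.3), (A.4) and (B.3). This proves the lower bound in Theorem 2(i). $\square$
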